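\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Kb}{\overline{K}}

\title[A short proof of non-density]
{A short proof of the non-density of points of small arithmetic degree}
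\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sAND Conjecture asserts that, for a surjective endomorphism of a projective variety over a number field, the points of bounded degree whose arithmetic degree is less than the dynamical degree are not Zariski dense. Matsuzawa, Meng, Shibata and Zhang proved it for six classes of varieties. We give a short proof of their theorem. The two hardest classes, which involve int-amplified endomorphisms, are treated by one argument that works for $\Q$-factorial klt varieties of any dimension. The analysis of totally invariant ramification is replaced by the splitting of a direct image sheaf and an elementary height estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a surjective endomorphism of a projective variety $X$ over a number field $K$, and let $h_X\ge 1$ be a height function attached to an ample divisor. The \emph{dynamical degree} $\delta_f$ is the spectral radius of $f^*$ on $\N^1(X_{\Kb})$. The \emph{arithmetic degree} of $x\in X(\Kb)$ is
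$$\alpha_f(x)=\lim_{n\to\infty}h_X(f^n(x))^{1/n}.$$
Kawaguchi and Silverman \cite{KS16a,KS16b} showed that the limit exists and is at most $\delta_f$. Their conjecture (KSC) is that equality holds when the orbit of $x$ is dense. The following strengthening was proposed in \cite{MMSZ23}.

\begin{defn}
For $d>0$, put
$$X(d)=\{x\in X(\Kb)\mid [K(x):K]\le d\},$$
$$Z_f=\{x\in X(\Kb)\mid \alpha_f(x)<\delta_f\},\qquad Z_f(d)=Z_f\cap X(d).$$
\end{defn}

\begin{conj}[sAND]
For every $d>0$, the set $Z_f(d)$ is not Zariski dense in $X_{\Kb}$.
\end{conj}

Our purpose is to give a simpler proof of the main theorem of Matsuzawa, Meng, Shibata and Zhang.

\begin{thm}[{\cite[Theorem 1.5]{MMSZ23}}]\label{ThmA}
The sAND Conjecture is true for all surjective endomorphisms of $X$ if $X_{\Kb}$ is one of the following.
\begin{itemize}
\item[(1)] A Mori dream space (cf.~Theorem \ref{thm_mds}).
\item[(2)] A projective variety of dimension at most two (cf.~Theorems \ref{thm_mds}, \ref{thm_aut} and \ref{thm_surf}).
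\item[(3)] A hyperk\"ahler variety (cf.~Theorem \ref{thm_aut}).
\item[(4)] An abelian or $Q$-abelian variety (cf.~Corollary \ref{cor_qab}).
\item[(5)] A smooth rationally connected projective variety with an int-amplified endomorphism.
\item[(6)] A smooth projective threefold with an int-amplified endomorphism.
\end{itemize}
\end{thm}

Cases (5) and (6) are contained in the next statement, proved in Section \ref{sec_int}.

\begin{thm}\label{ThmB}
If $X_{\Kb}$ is a $\Q$-factorial klt projective variety with an int-amplified endomorphism, then the sAND Conjecture is true for all surjective endomorphisms of $X$.
\end{thm}

The difficulty in (5) and (6) comes from Fano contractions $\pi:X\to Y$ along which $f$ descends to an endomorphism $g$ with $\delta_g<\delta_f$. The proof in \cite{MMSZ23} starts from the reduction of Meng and Zhang \cite{MZ22} to the case of totally invariant ramification (Case TIR). For (5), this case is excluded following Matsuzawa and Yoshikawa \cite{MY22}. One can also deduce (5) from (1) and Yoshikawa's theorem \cite{Yos21} that these varieties are of Fano type. For (6), Case TIR is excluded in \cite[Theorem 6.6]{MMSZ23} through eleven claims, which rest on a characterization of toric pairs, the geometry of toric del Pezzo surfaces, and a further minimal model program after repeated base changes.

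Meng and Zhong \cite{MZh24} later proved KSC for the whole class in Theorem \ref{ThmB}, in work that involves the positivity of dynamically invariant reflexive sheaves. We claim no priority for reaching that class. Meng, Wang and Yang \cite{MWY25} treat Fano contractions from smooth varieties onto abelian varieties by means of a criterion for the fibres to be toric. Their Theorem 1.3 is close to Proposition \ref{prop_split} below.

Our proof needs neither the reduction to Case TIR nor any structure theory of the fibres. Let $D$ be a $\pi$-ample divisor with $f^*D\sim\delta_fD$. It is enough to find a pencil in a multiple of $D$, and we reduce to the case where $Y$ is an abelian variety. The pencil then comes from two observations.
\begin{itemize}
\item The trace makes $g^*\pi_*\OO_X(D)$ a proper direct summand of $\pi_*\OO_X(\delta_fD)$. By generic vanishing, this summand and its complement each have a section after a twist by $\Pic^0(Y)$ (Proposition \ref{prop_split}).
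\item Every fibre of $\pi$ contains many points of small canonical height. This forces the two twists to be torsion (Lemma \ref{lem_torsion}).
\end{itemize}
The second observation also gives a direct treatment of ruled surfaces. For abelian varieties, one explicit map replaces the theory of nef canonical heights in \cite{KS16b}. The same map removes the use of Merel's theorem from (2).

\begin{rem}
No result of \cite{MMSZ23} and no known case of KSC is used. We use standard facts on heights and birational geometry, together with Hacon's generic vanishing theorem. We also quote four geometric results on endomorphisms, on which the original proof depends as well:
\begin{itemize}
\item lifting to the abelian cover of a $Q$-abelian variety (\ref{notation}(e));
\item equivariance of the minimal model program (Theorems \ref{thm_surfinput}(1) and \ref{thm_input}(2));
\item Nakayama's theorem on surfaces with $K_X$ pseudo-effective (Theorem \ref{thm_surfinput}(2));
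\item Meng's theorem for $K_X$ pseudo-effective (Theorem \ref{thm_input}(1)).
\end{itemize}
The paper \cite{MMSZ23} has two further theorems, which relate sAND to uniform boundedness. The one on abelian fibrations is recovered in Remark \ref{rem_C}. The one on the Morton--Silverman conjecture is independent of Theorem \ref{ThmA} and is not discussed here.
\end{rem}

\section{Preliminaries}

\begin{setup}\label{notation}{\bf Notation and standard facts.}
We work over $\Kb\subset\C$. The sAND Conjecture is insensitive to finite extensions of $K$, so any finite collection of varieties, maps and divisors is taken to be defined over $K$. We refer to \cite{HS00} for heights and to \cite{KM98} for birational geometry.
\begin{itemize}
\item[(a)] The endomorphisms $f$, $g$, $\I$ below are surjective, hence finite. A finite surjection from a variety onto a normal variety satisfies going-down and is open. The ramification divisor of $f$ is $R_f$. If $X$ is $\Q$-factorial, both $f^*$ and $(f^*)^{-1}=f_*/\deg f$ preserve the pseudo-effective cone.
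\item[(b)] Since $Z_{f^n}=Z_f$, we may replace $f$ by an iterate. Since $Z_f=\emptyset$ when $\delta_f=1$, \emph{we always assume $\delta_f>1$}. The endomorphism of a point has dynamical degree $1$.
\item[(c)] A dominant rational map $\phi:X\dashrightarrow Y$ is \emph{equivariant} if $\phi\circ f=g\circ\phi$ for an endomorphism $g$ of $Y$. Then $\delta_g\le\delta_f$, with equality if $\phi$ is generically finite \cite[Lemma 2.4]{MZ22}. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibres. A prime divisor is \emph{horizontal} if it dominates the base and \emph{vertical} otherwise.
\item[(d)] For any rational map $\phi:X\dashrightarrow Y$ of projective varieties, $h_Y\circ\phi=O(h_X)$ on the domain of definition of $\phi$.
\item[(e)] A finite surjection of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. A normal projective variety $X$ is \emph{$Q$-abelian} if it has a quasi-\'etale cover $A\to X$ by an abelian variety. The cover can be chosen so that $f$ lifts to $A$ (\cite{NZ10}, \cite[Corollary 8.2]{CMZ20}).
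\item[(f)] An endomorphism $\I$ is \emph{int-amplified} if $\I^*H-H$ is ample for some ample $H$. Equivalently, all eigenvalues of $\I^*$ on $\N^1(X)$ have modulus greater than $1$. This property descends along equivariant surjective morphisms, and passes in both directions along equivariant generically finite maps \cite[Theorem 1.1 and Section 3]{Men20}.
\item[(g)] An \emph{eigendivisor} of $f$ is an $\R$-Cartier divisor $D\not\equiv0$ with $f^*D\sim_\R\delta_fD$. It has a canonical height $\hat h_D=h_D+O(1)$ with $\hat h_D\circ f=\delta_f\hat h_D$ \cite[Theorem 1.1]{CS93}.
\end{itemize}
\end{setup}

The next four lemmas are known in substance. We include their short proofs.

\begin{lem}\label{lem_red}
Let $\phi:X\dashrightarrow Y$ be an equivariant dominant rational map of projective varieties.
\begin{itemize}
\item[(1)] If $X$ is normal and $\delta_f=\delta_g$, then sAND for $g$ implies sAND for $f$.
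\item[(2)] If $\phi$ is a finite morphism, then sAND for $f$ is equivalent to sAND for $g$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $U$ be the domain of definition of $\phi$. If $u$ is a rational function and $f^*u$ is regular at $x$, then $u$ is regular at $f(x)$, by going-down applied to its polar divisor. Since $\phi\circ f=g\circ\phi$ is regular on $U$, it follows that $f(U)\subseteq U$. Now \ref{notation}(d) gives $\alpha_g(\phi(x))\le\alpha_f(x)$ for $x\in U$. Thus $\phi(Z_f(d)\cap U)\subseteq Z_g(d)$.

(2) Ample divisors pull back to ample divisors, so $Z_f=\phi^{-1}(Z_g)$. Moreover $X(d)\subseteq\phi^{-1}(Y(d))\subseteq X(cd)$, where $c$ bounds the cardinality of the fibres.
\end{proof}

\begin{lem}[{cf.~\cite[Section 3]{MZ22}}]\label{lem_pic}
Let $X$ be normal and projective, and let $\mu\in\R$. If $\mu^2$ is not an eigenvalue of $f^*$ on $\N^1(X)$, then $f^*-\mu$ is bijective on $\Pic^0(X)_\R$, and also on $\Pic^0(X)_\Q$ when $\mu\in\Q$. In particular, $f$ has a nef eigendivisor.
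\end{lem}

\begin{proof}
Let $a:X\to B$ be the Albanese morphism, so that $\Pic^0(X)=\Pic^0(B)$, and let $f_B$ be the induced map on $B$. The characteristic polynomial $\chi$ of $f_B^*$ on $H^1(B,\Z)$ satisfies $\chi(f^*)=0$ on $\Pic^0(X)$. So it suffices to show that $\chi(\mu)\ne0$.

If $\chi(\mu)=0$, then $f_B^*\theta=\mu\theta$ for a holomorphic $1$-form $\theta\neq0$. Numerical and homological equivalence agree for curves on $B$, so
$$C\longmapsto\int_{a_*C}\sqrt{-1}\,\theta\wedge\bar\theta$$
defines an element of $\N^1(X)$. It is nonzero because $a(X)$ generates $B$, and $f^*$ multiplies it by $\mu^2$. This is a contradiction.

Finally, $\delta_f$ has a nef eigenvector in $\N^1(X)$ by the Perron--Frobenius theorem for cones \cite{Bir67}. The case $\mu=\delta_f$ lets us correct a representative by an element of $\Pic^0(X)_\R$ to obtain an eigendivisor.
\end{proof}

\begin{lem}[{cf.~\cite[Proposition 3.6]{Mat20}}]\label{lem_ht}
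Let $X$ be normal and projective. Let $L$ be a big $\R$-Cartier divisor, or a $\Q$-Cartier divisor with $\kappa(X,L)>0$.
\begin{itemize}
\item[(1)] A subset of $X(d)$ on which $h_L$ is bounded is not dense.
\item[(2)] For every eigendivisor $D$, the height $\hat h_D$ vanishes on $Z_f$.
\item[(3)] If $L$ is an eigendivisor, then sAND holds for $f$.
\end{itemize}
\end{lem}

\begin{proof}
In both cases there is a nonconstant map $u:X\dashrightarrow\PP^1$ with $h_{\PP^1}\circ u\le c\,h_L+O(1)$ on a dense open set, for some $c>0$. By Northcott's theorem, $u$ takes only finitely many values on the part of our subset lying in this open set. This proves (1). Part (2) follows from $\delta_f^n\hat h_D(x)=\hat h_D(f^n(x))=O(h_X(f^n(x)))$. Part (3) follows from (1) and (2).
\end{proof}

A \emph{Fano contraction} is the contraction $\pi:X\to Y$ of a $(K_X+\Delta)$-negative extremal ray of a log canonical pair, with $\dim Y<\dim X$. If $\ell$ is a contracted curve, then $\pi^*\N^1(Y)=\ell^\perp$.

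\begin{lem}\label{lem_fano}
Let $\pi:X\to Y$ be an equivariant Fano contraction with $\delta_f>\delta_g$. Then $\delta_f$ is a simple eigenvalue of $f^*$ on $\N^1(X)$, and $f^*L\cdot\ell=\delta_f\,L\cdot\ell$ for all $L\in\N^1(X)$. Moreover, $f$ has a nef and $\pi$-ample $\Q$-Cartier eigendivisor.
\end{lem}

\begin{proof}
On the line $\N^1(X)/\ell^\perp$, the map $f^*$ is multiplication by a positive rational number. This number is $\delta_f$, because the eigenvalues on $\ell^\perp$ have modulus at most $\delta_g$. So the $\delta_f$-eigenspace is a rational line not contained in $\ell^\perp$. A rational nef generator is positive on $\ell$, hence $\pi$-ample. It lifts to a $\Q$-Cartier eigendivisor by Lemma \ref{lem_pic}.
\end{proof}

The last lemma of this section is the first of our two main tools.

\begin{lem}\label{lem_torsion}
Let $\pi:X\to Y$ be an equivariant fibration with $\delta_f>\delta_g$, and let $D$ be a $\Q$-Cartier eigendivisor. Suppose that $P\in\Pic^0(Y)_\Q$ and $D+\pi^*P\sim_\Q E$ for an effective $\Q$-divisor $E$. Then $P\sim_\Q0$.
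\end{lem}

\begin{proof}
We first find a constant $c$ such that, for every $y\in Y(\Kb)$,
\begin{equation}\label{eq_dense}
\{x\in X_y\mid h_X(x)\le c\,h_Y(y)\}\ \text{ is dense in }X_y:=\pi^{-1}(y).
\end{equation}
By Noether normalization and noetherian induction, $X$ is a finite union of affine locally closed subvarieties $X_i$ with finite surjections $(\pi,t_i):X_i\to Y_i\times\mathbb A^{r_i}$. Here each $Y_i\subseteq Y$ is smooth, affine and locally closed. These maps are open. So the points $x\in X_i\cap X_y$ for which all coordinates of $t_i(x)$ are roots of unity are dense in $X_i\cap X_y$. The affine coordinates of $X_i$ are integral over $\OO(Y_i\times\mathbb A^{r_i})$, so their values at such points have height $O(h_Y(y))$. This proves \eqref{eq_dense}.

Let $Y^0$ be a dense open set over which no fibre lies in $\Supp E$, and let $y\in Y^0$. The map $f^n$ is open, and $f^{-n}(X_{g^n(y)})$ is a finite disjoint union of fibres, one of which is $X_y$. Applying \eqref{eq_dense} to $g^n(y)$, we find $x_n\in X_y\setminus\Supp E$ with $h_X(f^n(x_n))\le c\,h_Y(g^n(y))$. Since $\alpha_g(y)\le\delta_g<\delta_f$,
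$$\hat h_D(x_n)=\delta_f^{-n}\hat h_D(f^n(x_n))=O\bigl(\delta_f^{-n}h_Y(g^n(y))\bigr)\longrightarrow0.$$
But $\hat h_D+h_P\circ\pi=h_E+O(1)$ is bounded below outside $\Supp E$. Hence $h_P$ is bounded below on $Y^0$.

Let $a:Y\to B$ be the Albanese morphism and write $P=a^*P'$. The N\'eron--Tate height $\hat h_{P'}$ is additive, and it is bounded below on $a(Y^0)$. For some $m$, every point of $B$ is a sum of $m$ points of $a(Y^0)$. So $\hat h_{P'}$ is bounded below on the group $B(\Kb)$, and therefore vanishes. The N\'eron--Tate pairing is nondegenerate modulo torsion, so $P'\sim_\Q0$.
\end{proof}

\section{Curves and Mori dream spaces}

Here we follow the argument of \cite{Mat20} and \cite{MMSZ23}.

\begin{thm}\label{thm_mds}
The sAND Conjecture holds on projective curves and on Mori dream spaces.
\end{thm}

\begin{proof}
A curve may be assumed normal by Lemma \ref{lem_red}(2), and then a nef eigendivisor is ample. On a Mori dream space, numerical and $\Q$-linear equivalence agree, and the nef cone is spanned by finitely many semi-ample divisors. After iteration, $f^*$ fixes each extremal ray of this cone. These rays span $\N^1(X)$, so one of them is generated by a semi-ample eigendivisor. In both cases Lemma \ref{lem_ht}(3) applies.
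\end{proof}

\section{Abelian varieties}

We work over a base, since this costs nothing. Let $X\to Y$ be a projective abelian scheme over a quasi-projective variety, and let $f:X\to X$ be a surjective $Y$-morphism. The number $\alpha_f(x)$ is computed on the fibre through $x$. By the product formula \cite{DN11}, $\delta_f$ equals the dynamical degree on the geometric generic fibre. The idea of factoring the minimal polynomial is taken from \cite{Sil17} and \cite{MS20}.

\begin{thm}\label{thm_ab}
There is a $Y$-morphism $\psi:X\to X$, nonconstant on the generic fibre, which maps $Z_f$ into the set of torsion points of the fibres. Consequently, $Z_f(d)$ is not dense if the torsion points lying in $X(d)$ have bounded order.
\end{thm}

\begin{proof}
Write $f$ as a group endomorphism $\varphi$ followed by a translation. Let $\chi\in\Z[t]$ be the minimal polynomial of $\varphi$. For an abelian variety, $\N^1$ embeds in $\bigwedge^2H^1$, so $\chi$ has a root $\lambda$ with $|\lambda|^2\ge\delta_f>1$. Let $p$ be the minimal polynomial of $\lambda$, and put
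$$\beta=(\chi/p)(\varphi),\qquad \psi(x)=\beta(f(x)-x).$$
Then $p(\varphi)\circ\psi=0$. Also $\psi\circ f=\varphi\circ\psi$, because $f^2(x)-f(x)=\varphi(f(x)-x)$. The linear part of $\psi$ is $\beta\circ(\varphi-1)$. It is nonzero, since $p\ne t-1$ and so $\chi$ does not divide $(t-1)\chi/p$.

Let $x\in X_y(\Kb)$ and suppose that $z=\psi(x)$ is not torsion. Since $p$ is irreducible, the module $M=\Q[\varphi]z\subseteq X_y(\Kb)\otimes\Q$ is isomorphic to $\Q[t]/(p)$. Thus there is an $\R$-linear map $M_\R\to\C$ sending $\varphi^n(z)$ to $\lambda^n$ for all $n$. The N\'eron--Tate height $\hat h$ of a symmetric ample divisor on $X_y$ is a positive definite quadratic form on $M_\R$. Hence, for constants $c,c'$ independent of $n$,
$$|\lambda|^{2n}\le c\,\hat h(\varphi^n(z))=c\,\hat h(\psi(f^n(x)))\le c'\,h_{X_y}(f^n(x)).$$
So $x\notin Z_f$.

If $m>0$ kills all torsion points in $X(d)$, then $Z_f(d)$ lies in $\psi^{-1}(X[m])$, which is a proper closed subset.
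\end{proof}

\begin{cor}\label{cor_qab}
The sAND Conjecture holds on $Q$-abelian varieties. It also holds for endomorphisms of $A\times Y$ over $Y$, where $A$ is an abelian variety.
\end{cor}

\begin{proof}
By Northcott's theorem, $A(d)$ contains only finitely many torsion points. So the second assertion follows from Theorem \ref{thm_ab}. For the first, take $Y$ to be a point and use \ref{notation}(e) and Lemma \ref{lem_red}(2).
\end{proof}

\begin{rem}\label{rem_C}
An abelian fibration is an abelian scheme over a dense open subset of its base. Thus Theorem \ref{thm_ab} also proves \cite[Theorem 1.11]{MMSZ23}, which deduces the non-density of $Z_f(d)$ from a uniform bound for torsion in the fibres.
\end{rem}

\section{Surfaces and hyperk\"ahler varieties}

We begin with automorphisms, using the pair of canonical heights of \cite{Kaw08} and \cite{LS21}.

\begin{thm}\label{thm_aut}
The sAND Conjecture holds for automorphisms of projective surfaces and for surjective endomorphisms of projective hyperk\"ahler varieties.
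\end{thm}

\begin{proof}
A surface may be assumed normal. A hyperk\"ahler variety is smooth and simply connected with $K_X\sim0$, so there $f$ is \'etale and hence an automorphism. In both cases $\N^1(X)$ carries a quadratic form $q$ of signature $(1,\rho(X)-1)$, positive on ample classes, such that $L^{\dim X}=c\,q(L)^{\dim X/2}$ with $c>0$. It is the intersection form or the Beauville--Bogomolov--Fujiki form \cite{Huy99}.

As $\det f^*=\pm1$ and $\delta_f>1$, we have $\delta_{f^{-1}}>1$. Let $D^+$ and $D^-$ be nef eigendivisors of $f$ and $f^{-1}$, with canonical heights $\hat h^+$ and $\hat h^-$. Their classes are not proportional, so $q(D^++D^-)>0$ and $D^++D^-$ is big. By Lemma \ref{lem_ht}(1) and (2), the closure $W$ of
$$\{x\in Z_f(d)\mid |\hat h^-(x)|\le1\}$$
is a proper subset of $X$. Since $\hat h^-\circ f=\hat h^-/\delta_{f^{-1}}$, we have $f(W)\subseteq W$, and every point of $Z_f(d)$ has an iterate in $W$. The descending chain of closed sets $f^n(W)$ stabilizes and $f$ is bijective, so $f^{-1}(W)=W$. Hence $Z_f(d)\subseteq W$.
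\end{proof}

For non-invertible endomorphisms we quote the following.

\begin{thm}\label{thm_surfinput}
Let $f$ be a non-invertible surjective endomorphism of a normal projective surface $X$. After replacing $f$ by an iterate, the following hold.
\begin{itemize}
\item[(1)] {\rm(\cite[Theorem 2.8]{Wah90}, \cite[Theorem 4.7]{MZ22})} The surface $X$ is log canonical, and its minimal model program is equivariant. If $K_X$ is not pseudo-effective, the program ends with a Fano contraction.
\item[(2)] {\rm(\cite[Theorem 7.1.1]{Nak08}; see also \cite[Section 5]{MZ22})} If $K_X$ is pseudo-effective, there is an equivariant finite surjection $V\to X$, where $V$ is an abelian surface or the product $E\times T$ of an elliptic curve and a smooth curve of genus at least two.
\end{itemize}
\end{thm}

\begin{thm}\label{thm_surf}
The sAND Conjecture holds for non-invertible surjective endomorphisms of projective surfaces.
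\end{thm}

\begin{proof}
We may assume that $X$ is normal. If $K_X$ is pseudo-effective, we may replace $X$ by $V$. An endomorphism of $E\times T$ descends to an automorphism of $T$, which has finite order. So Corollary \ref{cor_qab} applies after iteration.

Otherwise, by Lemma \ref{lem_red}(1), we may assume that there is an equivariant Fano contraction $\pi:X\to Y$. If $Y$ is a point, then $f$ has an ample eigendivisor. If $Y$ is a curve and $\delta_g=\delta_f$, we use Theorem \ref{thm_mds}. So let $Y$ be a curve and suppose that $b:=\deg g<\delta:=\delta_f$. The general fibre $F$ is $\PP^1$. A normal surface with such a fibration has rational singularities, so it is $\Q$-factorial. Also $\Pic^0(X)=\pi^*\Pic^0(Y)$.

Take $D$ as in Lemma \ref{lem_fano}. By Lemma \ref{lem_ht}(3), we may assume that $\kappa(X,D)\le0$. The map $f^*$ multiplies intersection numbers by $\deg f$, and $f^*F\equiv bF$. Hence $\deg f=b\delta\neq\delta^2$ and $D^2=0$. The formula $K_X=f^*K_X+R_f$ now gives
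$$R_f\cdot F=2(\delta-1),\qquad 0\le R_f\cdot D=(1-b)\,K_X\cdot D.$$
If $K_X\cdot D<0$, then Riemann--Roch on a resolution gives $\kappa(X,D)>0$. So $K_X\cdot D\ge0$, and therefore $R_f\cdot D=0$.

Since $\rho(X)=2$, any irreducible curve $C$ with $C\cdot D=0$ satisfies $C\equiv cD$ for a rational $c>0$. Lemma \ref{lem_torsion} improves this to $C\sim_\Q cD$. As $\kappa(X,D)\le0$ and $R_f\ne0$, there is exactly one such curve $C$. It follows that $f^*C=\delta C$, that $R_f=(\delta-1)C$, and that $C\cdot F=2$.

We finish with a base change along $C$, a device used in \cite{MZ22} and \cite{MMSZ23}. Let $Y'$ be the normalization of $C$, and let $X'$ be the normalization of $X\times_YY'$. The maps $f$ and $f|_C$ induce a lift $f'$ of $f$ to $X'$. The surface $X'$ is again $\Q$-factorial, and $C$ pulls back to a sum $C_1+C_2$ of two distinct sections over $Y'$. After replacing $f$ by $f^2$, we have $f'^*C_i=\delta C_i$. Since $\deg f'\ne\delta^2$, all the numbers $C_i\cdot C_j$ vanish.

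Thus $C_1-C_2$ has square zero. It is orthogonal to $C_1+F'$, where $F'$ is a fibre, and $(C_1+F')^2>0$. The Hodge index theorem gives $C_1\equiv C_2$. Lemma \ref{lem_pic} with $\mu=\delta$ then gives $C_1\sim_\Q C_2$. So $C_1$ is an eigendivisor with $\kappa(X',C_1)>0$, and we conclude by Lemmas \ref{lem_ht}(3) and \ref{lem_red}(2).
\end{proof}

\section{Varieties admitting int-amplified endomorphisms}\label{sec_int}

In this section we prove Theorem \ref{ThmB}. We first state the results to be quoted. By \cite[Theorem 0.2]{Amb05}, we have:
\begin{itemize}
\item[($*$)] If $\pi:X\to Y$ is a fibration, $(X,\Delta)$ is klt, $-(K_X+\Delta)$ is $\pi$-ample and $K_Y$ is $\Q$-Cartier, then $Y$ is klt.
\end{itemize}

\begin{thm}\label{thm_input}
Let $X$ be a klt projective variety with an int-amplified endomorphism $\I$.
\begin{itemize}
\item[(1)] If $K_X$ is pseudo-effective, then $X$ is $Q$-abelian.
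\item[(2)] Suppose that $X$ is $\Q$-factorial, $(X,\Delta)$ is klt and $K_X+\Delta$ is not pseudo-effective. Then some $(K_X+\Delta)$-minimal model program $\sigma:X\dashrightarrow X'$ ends with a $(K_{X'}+\sigma_*\Delta)$-negative Fano contraction $\pi':X'\to Y'$. For every surjective endomorphism of $X$, both $\sigma$ and $\pi'$ are equivariant under an iterate.
\end{itemize}
\end{thm}

Part (1) is \cite[Theorem 1.9]{Men20}. Part (2) is \cite[Corollary 1.3.3]{BCHM10} together with \cite[Theorem 1.1]{MZ20}; the latter is restated for pairs in \cite[Theorem 2.7]{Yos21}. The varieties $X'$ and $Y'$ are again $\Q$-factorial and klt, by \cite[Section 3.7]{KM98} and ($*$). They have int-amplified endomorphisms by \ref{notation}(f).

\begin{thm}[Generic vanishing]\label{thm_gv}
Let $\mathcal F\neq0$ be a coherent sheaf on an abelian variety $A$. Suppose that $H^i(B,\varphi^*\mathcal F\otimes L)=0$ for all $i>0$, all isogenies $\varphi:B\to A$ and all ample line bundles $L$ on $B$. Then $H^0(A,\mathcal F\otimes P)\ne0$ for some $P\in\Pic^0(A)$.
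\end{thm}

This is \cite[Theorem 1.2 and Corollary 3.2(3)]{Hac04}, combined with the fact that the Fourier--Mukai transform is an equivalence.

The next proposition is our second main tool. Splitting by the trace is a familiar device for endomorphisms (see \cite{KT25}), and generic vanishing is applied to direct images in a similar way in \cite[Section 5]{Hac04}.

\begin{prop}\label{prop_split}
Let $X$ be a klt projective variety with $-K_X$ nef. Let $\pi:X\to A$ be an equivariant fibration onto an abelian variety, with $\dim X>\dim A$ and $\delta_f>\delta_g$. If $D$ is a nef and $\pi$-ample $\Q$-Cartier eigendivisor, then $\kappa(X,D)>0$.
\end{prop}

\begin{proof}
The number $\delta=\delta_f$ is a rational algebraic integer, so it is an integer $\ge2$. After replacing $D$ by a multiple, we may assume that $D$ is Cartier, that $f^*D\sim\delta D$, and that
\begin{equation}\label{eq_rank}
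0<h^0(X_\eta,D)<h^0(X_\eta,\delta D)
\end{equation}
on the generic fibre $X_\eta$. Put $\mathcal V=\pi_*\OO_X(\delta D)$.

The map $g$ is \'etale, so $X'=X\times_{A,g}A$ is a normal variety. Let $p:X'\to X$ and $\pi':X'\to A$ be the projections. The map $u=(f,\pi):X\to X'$ is finite and surjective, with $p\circ u=f$ and $\pi'\circ u=\pi$. The trace makes $\OO_{X'}$ a direct summand of $u_*\OO_X$. Tensoring with $\OO_{X'}(p^*D)$ and applying $\pi'_*$, we obtain
$$\mathcal V=\mathcal V_1\oplus\mathcal V_2,\qquad \mathcal V_1=\pi'_*\OO_{X'}(p^*D)=g^*\pi_*\OO_X(D).$$
Both summands are torsion-free, and both are nonzero by \eqref{eq_rank}.

Let $\varphi:B\to A$ be an isogeny and let $L$ be ample on $B$. Write $\pi_B:X_B\to B$ and $D_B$ for the base changes of $\pi$ and $D$. As $X_B\to X$ is \'etale, $X_B$ is klt and $-K_{X_B}$ is nef. As $D_B$ is nef and $\pi_B$-ample, $\delta D_B+\pi_B^*L-K_{X_B}$ is ample. The relative and absolute Kawamata--Viehweg vanishing theorems give
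$$H^i(B,\varphi^*\mathcal V\otimes L)=H^i(X_B,\delta D_B+\pi_B^*L)=0\qquad(i>0).$$
So Theorem \ref{thm_gv} applies to each summand. For $j=1,2$ it gives $P_j\in\Pic^0(A)$ and
$$0\ne s_j\in H^0(A,\mathcal V_j\otimes P_j)\subseteq H^0(X,\delta D+\pi^*P_j).$$
The sections $s_1$ and $s_2$ are linearly independent on $X_\eta$, so their divisors $E_1$ and $E_2$ are distinct. By Lemma \ref{lem_torsion}, $P_1$ and $P_2$ are torsion. Hence $E_1\sim_\Q E_2\sim_\Q\delta D$, and $\kappa(X,D)>0$.
\end{proof}

We now pass to a general base. In the following proof, the first part of Step 1 is the extremality argument of \cite[Section 9]{MZ22}. The cover in Steps 2 and 3 is a version of the one in \cite[Theorem 4.4]{MY22}, built here directly from a differential form.

\begin{prop}\label{prop_cover}
Let $X$ be a $\Q$-factorial klt projective variety. Let $\pi:X\to Y$ be the Fano contraction of a $K_X$-negative ray $\R_{\ge0}\ell$. Suppose that $\pi$ is equivariant under $f$ and under an int-amplified endomorphism $\I$, and that $\delta_f>\delta_g$. Let $D$ be the eigendivisor of Lemma \ref{lem_fano}, scaled so that $(K_X+D)\cdot\ell=0$. If $K_X+D$ is pseudo-effective, then $\kappa(X,D)>0$.
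\end{prop}

\begin{proof}
If $Y$ is a point, then $D$ is ample. So let $k=\dim Y>0$, and put $\delta=\delta_f$. The letter $\tau$ stands for either $f$ or $\I$, and $\tau_Y$ for the induced endomorphism of $Y$.

\medskip\noindent
{\bf Step 1.} \emph{We have $-K_X\equiv D$, and $R_\tau$ has no vertical component.}

We claim that
\begin{equation}\label{eq_ext}
\text{if $B\in\ell^\perp$, and $B$ and $D-B$ are pseudo-effective, then $B\equiv0$.}
\end{equation}
Indeed, put $B_n=\delta^n(f^*)^{-n}B\in\ell^\perp$. Both $B_n$ and $D-B_n$ are pseudo-effective. The pseudo-effective cone is closed and contains no line, so the sequence $(B_n)$ is bounded. The spectral radius of $f^*$ on $\ell^\perp$ is $\delta_g<\delta$. Hence $B=\delta^{-n}(f^*)^nB_n\to0$, which proves \eqref{eq_ext}.

From $(\I^*-1)(-K_X)\equiv R_\I$ and \ref{notation}(f), we see that $-K_X\equiv\sum_{n\ge1}(\I^*)^{-n}R_\I$ is pseudo-effective. So \eqref{eq_ext} applies to $B=K_X+D$ and gives $-K_X\equiv D$. It follows that $\tau^*D\equiv D+R_\tau$.

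Suppose that $\Gamma$ is a vertical component of $R_\tau$. Then $\Gamma\in\ell^\perp$, so $B=(\tau^*)^{-1}\Gamma$ is a nonzero pseudo-effective class in $\ell^\perp$. The class $D-B\equiv(\tau^*)^{-1}(D+R_\tau-\Gamma)$ is also pseudo-effective. This contradicts \eqref{eq_ext}.

\medskip\noindent
{\bf Step 2.} \emph{After a quasi-\'etale cover of $X$, the base is $Q$-abelian.}

Choose a rational $k$-form $\omega\neq0$ on $Y$, and write $\tau_Y^*\omega=c_\tau\omega$ with $c_\tau\in\Kb(Y)$. Let $N=\dv(\pi^*\omega)$ be the divisor of zeros and poles of the rational $k$-form $\pi^*\omega$ on $X$. The map $\pi$ is smooth at the generic point of each horizontal prime divisor. So both $N$ and $\dv(\tau^*\pi^*\omega)=\dv(\pi^*(c_\tau\omega))$ are vertical. By Step 1, $\tau$ is \'etale at the generic point of each vertical prime divisor. Hence, as divisors on $X$,
\begin{equation}\label{eq_N}
\tau^*N=\dv(\tau^*\pi^*\omega)=N+\dv(c_\tau).
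\end{equation}
Take $\tau=\I$. Since $1$ is not an eigenvalue of $\I^*$ on $\N^1(X)$, we get $N\equiv0$. Lemma \ref{lem_pic}, applied to $\I$ with $\mu=1$, then gives $N\sim_\Q0$.

Let $m\ge1$ be minimal such that $mN=\dv(w)$ for a rational function $w$. As $N$ is vertical, $w\in\Kb(Y)$. The polynomial $t^m-w$ is irreducible over $\Kb(X)$ by the minimality of $m$. Let $v$ be a root, and let $X_1$ and $Y_1$ be the normalizations of $X$ and $Y$ in $\Kb(X)(v)$ and $\Kb(Y)(v)$. We obtain a fibration $\pi_1:X_1\to Y_1$.

The cover $X_1\to X$ is quasi-\'etale, because $m$ divides $\dv(w)$. Thus $X_1$ is klt and $-K_{X_1}$ is $\pi_1$-ample. By \eqref{eq_N}, $\tau^*w=(\gamma_\tau c_\tau)^mw$ for a constant $\gamma_\tau$. So the rule $\tau^*v=\gamma_\tau c_\tau v$ lifts $\tau$ compatibly to $X_1$ and $Y_1$.

Consider the rational $k$-form $\omega_1=\omega/v$ on $Y_1$. By construction, $\dv(\pi_1^*\omega_1)=0$. Let $G$ be a prime divisor on $Y_1$. Let $\Gamma$ be a prime divisor on $X_1$ dominating $G$, and let $e$ be its multiplicity over the generic point of $G$. Near a general point of $\Gamma$, the map $\pi_1$ is given by $(x_1^e,x_2,\dots,x_k)$ in suitable analytic coordinates. Therefore
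$$0=\ord_\Gamma(\pi_1^*\omega_1)=e\,(\ord_G\omega_1+1)-1,$$
and so $\ord_G\omega_1=0$. Thus $K_{Y_1}\sim0$. By ($*$), $Y_1$ is klt. The lift of $\I_Y$ is int-amplified, so $Y_1$ is $Q$-abelian by Theorem \ref{thm_input}(1).

\medskip\noindent
{\bf Step 3.} \emph{Conclusion.}

By \ref{notation}(e), there is a quasi-\'etale cover $A\to Y_1$ by an abelian variety to which $g$ lifts. Let $\widetilde X$ be the normalization of the main component of $X_1\times_{Y_1}A$. Then $f$ lifts to $\widetilde X$, and $\widetilde X\to A$ is an equivariant fibration. The two dynamical degrees are unchanged.

A vertical prime divisor of $X$ lies in $\ell^\perp$. By the contraction theorem, some multiple of it is the pullback of an effective Cartier divisor on $Y$. So $\pi$, and hence $\pi_1$, maps no divisor into a subset of codimension at least two. It follows that $\widetilde X\to X_1$ is quasi-\'etale.

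Thus $\widetilde X$ is klt and $-K_{\widetilde X}\equiv\widetilde D$, where $\widetilde D$ is the pullback of $D$. The eigendivisor $\widetilde D$ is nef, and it is ample over $A$. Proposition \ref{prop_split} gives $\kappa(X,D)=\kappa(\widetilde X,\widetilde D)>0$.
\end{proof}

The case distinction according to whether $K_X+D$ is pseudo-effective comes from \cite[Section 9]{MZ22}.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $(X,f)$ be a counterexample of minimal dimension, and let $\I$ be an int-amplified endomorphism of $X$. We replace $f$ and $\I$ by iterates whenever Theorem \ref{thm_input}(2) is applied. In each such application, let $f'$ and $g'$ be the endomorphisms induced by $f$ on $X'$ and $Y'$. By Lemma \ref{lem_red}(1), $(X',f')$ is again a counterexample. By the same lemma and minimality, $\delta_{g'}<\delta_{f'}=\delta_f$.

By Theorem \ref{thm_input}(1) and Corollary \ref{cor_qab}, $K_X$ is not pseudo-effective. Apply Theorem \ref{thm_input}(2) with $\Delta=0$ and replace $X$ by $X'$. We now have $\pi:X\to Y$, $\ell$ and $D$ as in Proposition \ref{prop_cover}. By that proposition and Lemma \ref{lem_ht}(3), $K_X+D$ is not pseudo-effective.

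Choose an ample $\Q$-divisor $H$ so small that $K_X+D+H$ is not pseudo-effective. Since $D+H$ is ample, there is a klt pair $(X,\Delta)$ with $\Delta\sim_\Q D+H$. Apply Theorem \ref{thm_input}(2) to this pair, and let $\ell'$ be a general curve in a general fibre of $\pi'$. Define a linear form on $\N^1(X)$ by
$$\lambda(L)=\sigma_*L\cdot\ell'.$$
The map $\sigma$ extracts no divisor, and $f$ and $f'$ are finite. Comparing coefficients of prime divisors gives $\sigma_*f^*=f'^*\sigma_*$. So Lemma \ref{lem_fano}, applied to $\pi'$, gives $\lambda\circ f^*=\delta_f\lambda$.

By Lemma \ref{lem_fano} applied to $\pi$, the form $L\mapsto L\cdot\ell$ has the same property, and the eigenvalue $\delta_f$ is simple. Hence $\lambda(L)=c\,L\cdot\ell$ for a constant $c$. We have $c\ge0$, because $\lambda(H)\ge0$. Therefore
$$0>(K_{X'}+\sigma_*\Delta)\cdot\ell'=\lambda(K_X+D+H)=c\,H\cdot\ell\ge0,$$
a contradiction.
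\end{proof}

Smooth varieties are $\Q$-factorial and klt, so this settles cases (5) and (6) and completes the proof of Theorem \ref{ThmA}.

\end{document}
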